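\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\title{\bf Periodic approximation of irrational pseudo-rotations with bounded derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\C{{\bf C}}
\def\D{{\bf D}}
\def\S{{\bf S}}
\def\H{{\bf H}}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\def\Id{\mathrm{Id}}
\def\cE{{\cal E}}
\def\cD{{\cal D}}
\def\cP{{\cal P}}
\def\cG{{\cal G}}
\def\cM{{\cal M}}
\newcommand{\sect}[1]{\bigskip\bigskip\noindent{\large\bf #1}\par\nopagebreak\bigskip}
\newcommand{\stat}[2]{\bigskip\noindent{\sc #1:}\enskip{\it #2}\par\bigskip}
\newcommand{\pf}[1]{\noindent{\it #1.}\enskip}
\newcommand{\fin}{\hfill$\Box$\par\bigskip}
\newcommand{\itm}[1]{\par\smallskip\noindent{\bf #1}\enskip}

\begin{document}
\maketitle

\noindent{\bf Abstract:}\enskip Bramham showed that smooth irrational pseudo-rotations of the disk are uniform limits of periodic diffeomorphisms, and Le Calvez extended this to the $C^1$ case under a condition on the boundary. We prove that every $C^1$ irrational pseudo-rotation can be made periodic by changing it on a set of arbitrarily small area, while the derivatives of the new map and of its inverse stay bounded. In particular it is a limit of smooth periodic diffeomorphisms in every Sobolev space $W^{1,r}$, $r<\infty$. Nothing is assumed about the rotation number or the boundary. The proof rests on a distortion estimate for solutions of Floer's equation that does not depend on the period.

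\sect{0. Introduction}

Let $\D$ be the closed unit disk of $\C$, let $\S$ be its boundary, and write $R_\beta$ for the rotation of angle $2\pi\beta$. A {\it $C^k$ irrational pseudo-rotation}, $1\leq k\leq\infty$, is an area preserving $C^k$ diffeomorphism $f$ of $\D$ whose only periodic point is the fixed point $0$. Its {\it rotation number} $\alpha\in(0,1)$ is that of $f\vert_{\S}$, and is irrational. The ergodic examples of Anosov and Katok \cite{AK} are constructed as limits of periodic diffeomorphisms, and one may ask in what sense every pseudo-rotation is such a limit. The following answer is due to Bramham \cite{Br} in the first case and to Le Calvez \cite{Lec1} in the second.

\stat{Theorem A}{Let $f$ be an irrational pseudo-rotation. If $f$ is $C^\infty$, or if $f$ is $C^1$ and $f\vert_{\S}$ is $C^1$ conjugate to a rotation, then $f$ is a uniform limit of smooth periodic diffeomorphisms.}

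Neither proof bounds the derivatives of the approximating maps, and the resulting loss of differentiability is discussed in \cite{Lec2}. More is known for special rotation numbers. On the annulus, Bramham and Zhang \cite{BZ} obtain $C^\infty$ convergence for a Baire generic set of Liouville numbers, and they report an announcement by Avila and Krikorian covering all non-Brjuno numbers. The argument of \cite{BZ} needs an iterate of $f$ that is very close to the identity, and a $C^1$ pseudo-rotation may have no such iterate \cite{LWY}.

Our results hold for every rotation number and every boundary behaviour.

\stat{Theorem 1}{Let $f$ be a $C^k$ irrational pseudo-rotation, $1\leq k\leq\infty$. There exists $L$ such that, for every $\varepsilon>0$, one can find a periodic $C^k$ diffeomorphism $g$ of $\D$ with
$$\Vert Dg\Vert\leq L,\qquad \Vert Dg^{-1}\Vert\leq L,\qquad \mathrm{area}\,\{z\in\D\,\vert\, g(z)\neq f(z)\}<\varepsilon .$$}

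\stat{Corollary 1}{For every $C^1$ irrational pseudo-rotation $f$, there is a uniformly bi-Lipschitz sequence $(g_n)_{n\geq0}$ of periodic $C^\infty$ diffeomorphisms such that $g_n\to f$ and $g_n^{-1}\to f^{-1}$ in $W^{1,r}$ for every $r<\infty$, and hence in every H\"older norm of exponent less than $1$.}

The period can be prescribed if one gives up the equality $g=f$ on a large set.

\stat{Theorem 2}{Let $f$ be a $C^1$ irrational pseudo-rotation of rotation number $\alpha$. There exists $L$ such that, for every irreducible fraction $p/q\in(0,1)$, some smooth conjugate $g$ of $R_{p/q}$ satisfies
$$\Vert Dg\Vert\leq L,\qquad \Vert Dg^{-1}\Vert\leq L,\qquad \sup_{\D}\vert g-f\vert\leq L\,\vert p-q\alpha\vert^{1/2}.$$}

The last inequality is the one found in \cite{Lec1} under the boundary hypothesis; the new point is the bound on the derivatives. One would like to reach the endpoint $r=\infty$ in Corollary 1, that is, $C^1$ convergence. We do not prove this, nor do we claim that $g$ preserves area where it differs from $f$.

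\medskip
The proof goes as follows. As in \cite{Br}, a map of period $q$ is obtained by evaluating the $q$-periodic solutions of Floer's equation at two consecutive integer times. In logarithmic coordinates the equation is semilinear, and we solve it for a $C^1$ map with Schauder's theorem and the similarity principle, much as Chirka \cite{Ch} does for holomorphic motions. The orbits of $f$ cross each solution in one direction only, and the area swept is of order $\vert p-q\alpha\vert$. These two facts have counterparts in \cite{Br}, \cite{Lec1} and \cite{Lec2}.

Our main observation is that the first fact makes each solution {\it injective} when it is read in a frame moving with $f$. A Koebe type estimate then controls the derivative along a solution, and a Harnack inequality controls the derivative across the family. The constants do not depend on $q$, and this gives Theorem 2.

For Theorem 1, we keep the periodic map only near $0$, near $\S$ and near a cycle of $q$ arcs joining them, and we go back to $f$ elsewhere. Periodicity is lost, but all orbits can be made to cross the arcs as slowly as we wish, and it is restored during this crossing. Cancelling a transition map inside a slow region is a known device: see \cite{BCVW} for Mather's invariant in dimension one, and the plugins of Berger, Gourmelon and Helfter \cite{BGH}. We prove the simple version that we need.

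Section 1 prepares the map and Section 2 constructs the solutions. In Section 3 we state the distortion estimate and the closing result, and deduce the theorems from them. They are proved in Sections 4 and 5.

\sect{1. Lift and suspension of a pseudo-rotation}

The half-plane $\H=\{\Im w\geq0\}$ covers $\D\setminus\{0\}$ by $w\mapsto e^{2i\pi w}$. We set $T_a(w)=w+a$. The area form lifts to the restriction to $\H$ of
$$\omega=4\pi^2e^{-4\pi\vert y\vert}\,dx\wedge dy,\qquad w=x+iy.$$
Let $\cG$ be the group of $C^1$ diffeomorphisms $G$ of $\H$ that commute with $T_1$ and are such that, as $\Im w\to+\infty$, the displacement $G(w)-w$ tends to a real constant and $DG(w)$ tends to $\Id$. We give it the uniform $C^1$ topology. Its elements are the lifts of the $C^1$ diffeomorphisms $g$ of $\D$ that fix $0$ and whose derivative at $0$ is a rotation. One has
$$\Vert Dg(e^{2i\pi w})\Vert=e^{-2\pi\Im(G(w)-w)}\Vert DG(w)\Vert .$$
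So bounds on $G-\Id$ and $DG^{\pm1}$ give bounds on $Dg^{\pm1}$. Convergence in $\cG$ corresponds to $C^1$ convergence on $\D$. The smooth elements that are translations for large $\Im w$ are dense in $\cG$.

Let $f$ be a $C^1$ irrational pseudo-rotation of rotation number $\alpha$. Blowing up $0$ gives a homeomorphism of a closed annulus that preserves a finite measure of full support and has no interior periodic point. By Franks' version of the Poincar\'e--Birkhoff theorem \cite{Fr}, all invariant probability measures of such a map have the same rotation number. Hence $Df(0)$ acts on half-lines with rotation number $\alpha$, and is conjugate to $R_\alpha$ in $\mathrm{SL}(2,\R)$. Our statements are invariant under smooth area preserving conjugacy, so we assume that $Df(0)=R_\alpha$. Then $f$ has a lift $\widetilde f\in\cG$ with
$$\lim_{\Im w\to+\infty}(\widetilde f(w)-w)=\alpha,\qquad \int_{\H/\Z}\Re(\widetilde f-\Id)\,\omega=\pi\alpha .$$

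\stat{Proposition 1}{There exists $A\geq1$ such that, for every $H_0>0$, every neighborhood of $\widetilde f$ in $\cG$ contains a map $F$ that preserves $\omega$, equals $\widetilde f$ on $\{\Im w\leq H_0\}$, and is the time one map of a $C^1$ vector field $b:\R\times\H\to\C$ satisfying:
\itm{i)} $b(t,w)$ is $1$-periodic in $t$ and in $w$, and is real when $w$ is real;
\itm{ii)} $\vert b\vert\leq A$ and $\Vert D_wb\Vert\leq A$;
\itm{iii)} $b(t,w)=\alpha$ if $\mathrm{dist}(t,\Z)\leq1/4$, and also if $\Im w\geq H$, for some $H$ depending on $F$.}

\pf{Proof} Near $0$, the map $R_\alpha^{-1}f$ has a $C^2$ generating function $Xy+h(X,y)$, where the $2$-jet of $h$ vanishes at $0$. Multiply $h$ by $\eta(\vert(X,y)\vert/\varepsilon)$, where $\eta=0$ near $0$ and $\eta=1$ on $[1,+\infty)$. The change tends to $0$ in the $C^2$ topology with $\varepsilon$. So we get maps $F$ arbitrarily close to $\widetilde f$, preserving $\omega$, equal to $\widetilde f$ on $\{\Im w\leq H_0\}$ and to $T_\alpha$ for large $\Im w$.

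Fix once and for all a smooth $F_*\in\cG$, equal to $T_\alpha$ for large $\Im w$, such that $P=T_{-\alpha}FF_*^{-1}T_\alpha$ is $1/4$-close to the identity in $\cG$ for all $F$ near $\widetilde f$. By Smale's theorem \cite{Sm}, a smooth isotopy in $\cG$, trivial for large $\Im w$, joins $\Id$ to $T_{-\alpha}F_*$. Follow it with the isotopy $P_\tau=\Id+\tau(P-\Id)$, whose generator $(P-\Id)\circ P_\tau^{-1}$ is $C^1$, with bounds independent of $F$. After a change of time, we get an isotopy from $\Id$ to $T_{-\alpha}F$ generated by a $C^1$ field $b_*$ that vanishes for $t\notin[1/4,3/4]$. Set $b(t,w)=\alpha+b_*(t,w-t\alpha)$ for $t\in[0,1]$ and extend periodically. \fin

From now on we fix an irreducible fraction $\beta=p/q\in(\alpha,1)$ and write
$$\delta=\beta-\alpha,\qquad \cE=p-q\alpha .$$
Fractions smaller than $\alpha$ reduce to this case by conjugating with $z\mapsto\bar z$. We choose $H_0$ with $e^{-4\pi H_0}\leq\cE$. Note that $\widetilde f^q-T_p$ does not vanish and tends to $-\cE$ at infinity. So we can take $F$ close enough to $\widetilde f$ to have
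\begin{equation}\label{choice}
\sup\vert F-\widetilde f\vert\leq\min(1,\cE^{1/2}),\quad \inf\vert F^q-T_p\vert>0,\quad \int_{\H/\Z}\Re(T_p-F^q)\,\omega\leq2\pi\cE .
\end{equation}

We extend $b$ to $\R\times\C$ by $b(t,\bar w)=\overline{b(t,w)}$. The extension is $A$-Lipschitz in $w$ and generates an isotopy $(F_t)_{t\in\R}$ of $\C$, with $F_0=\Id$, $F_1=F$ and $F_{t+1}=F_t\circ F$. The map $F_{t'}F_t^{-1}$ is $e^{A\vert t-t'\vert}$ bi-Lipschitz and moves points by at most $A\vert t-t'\vert$.

{\it The letter $C$ denotes positive constants that depend only on $A$, and in particular not on $p/q$.} Since $F$ preserves $\omega$, one has $C^{-1}\omega\leq F_t^*\omega\leq C\omega$ for all $t$.

\sect{2. Floer's equation and its space of solutions}

Write $\zeta=t+is$, $\cD=\partial_t+i\partial_s$ and $w_*(\zeta)=\beta t+i\delta s$, so that $\cD w_*=\alpha$. Let $\cM$ be the set of $C^1$ maps $w:\C\to\C$ such that
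\begin{equation}\label{floer}
\cD w=b(t,w),\qquad w-w_*\ \hbox{is bounded and $q$-periodic}.
\end{equation}
If $w\in\cM$, then $w+1$, $w(\zeta+1)$, $w(\zeta+i\sigma)$ for $\sigma\in\R$, and the {\it reflection} $\overline{w(\bar\zeta)}$ also belong to $\cM$.

For a bounded function $\varphi$ with compact support on the cylinder $Z=\C/q\Z$, define
$$\cP\varphi(\zeta)={1\over2q}\int_Z\cot{\pi(\zeta-\zeta')\over q}\,\varphi(\zeta')\,dt'ds' .$$
Then $\cD\cP\varphi=\varphi$, and $\cP\varphi$ extends continuously to the sphere $\overline Z$ obtained by adding the ends $s=\pm\infty$. If the functions $\varphi$ are uniformly bounded and supported in a fixed compact set, the functions $\cP\varphi$ form a precompact subset of $C^0(\overline Z)$. The derivative of the kernel decays exponentially at the ends, so that, whatever the support of $\varphi$,
\begin{equation}\label{holder}
\vert\cP\varphi(\zeta)-\cP\varphi(\zeta')\vert\leq \mathrm{const}(q)\,\sup\vert\varphi\vert\,\vert\zeta-\zeta'\vert^{1/2}\quad\hbox{if }\vert\zeta-\zeta'\vert\leq q .
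\end{equation}
We will use the classical similarity principle in the following form.

\stat{Lemma 1}{Let $v$ be bounded and continuous on $Z$. Suppose that the distribution $\cD v$ is a function that vanishes for $\vert s\vert\geq\ell$ and satisfies $\vert\cD v\vert\leq A\vert v\vert$. Then $v$ is a constant multiple of $e^{\cP\varphi}$, where $\vert\varphi\vert\leq A$ and $\varphi=0$ for $\vert s\vert\geq\ell$. In particular, if $v$ vanishes at a point of $\overline Z$, it vanishes everywhere.}

\pf{Proof} Set $\varphi=\cD v/v$ where $v\neq0$ and $\varphi=0$ elsewhere. Both $v$ and $\cP\varphi$ are locally in $W^{1,r}$ for all $r<\infty$. So $ve^{-\cP\varphi}$ is holomorphic and bounded on $Z$, hence constant. \fin

The lemma applies to the difference of two elements of $\cM$. Thus two solutions that agree at one point are equal.

To a solution $w$ of $\cD w=b(t,w)$ we associate
$$Y=\partial_sw,\qquad U(\zeta)=F_t^{-1}(w(\zeta)).$$
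As $\partial_tw=b-iY$, one has, wherever $w\notin\R$,
\begin{equation}\label{DU}
DU(\zeta)\cdot\xi=DF_t^{-1}(w(\zeta))\cdot(-iY(\zeta)\,\xi),\qquad\xi\in\C .
\end{equation}
At almost every point where $w\in\R$, the gradient of $\Im w$ vanishes, and so do $Y$ and the Jacobian of $U$. Therefore, almost everywhere,
\begin{equation}\label{area}
U^*\omega\geq C^{-1}\vert Y\vert^2e^{-4\pi\vert\Im w\vert}\,dt\wedge ds .
\end{equation}

\stat{Lemma 2}{There exists $\ell$ such that, for every $x\in\R$, some $w_x\in\cM$ satisfies $w_x(0)=x$, and $\vert\Im w_x\vert\geq H$ for $\vert s\vert\geq\ell$. Moreover $\Im w_x$ has the sign of $s$, and vanishes exactly when $s=0$.}

\pf{Proof} In this proof the bounds may depend on $b$, $p$ and $q$, but not on $x$ or $\ell$. For $v$ continuous on $Z\cap\{\vert s\vert\leq\ell\}$, let $\varphi_v$ be equal to $b(t,w_*+v)-\alpha$ on this set and to $0$ elsewhere. The map $v\mapsto x+\cP\varphi_v-\cP\varphi_v(0)$ is continuous and has precompact image, so it has a fixed point by Schauder's theorem. Extend it to $Z$ by the same formula. Then $w=w_*+v$ satisfies $w(0)=x$, and
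$$\cD w=b(t,w)\ \hbox{ for }\vert s\vert<\ell,\qquad \cD w=\alpha\ \hbox{ for }\vert s\vert>\ell .$$
By (\ref{holder}) and interior elliptic estimates, $w$ is $C^1$ for $\vert s\vert<\ell$, and $Y$ is bounded on $\{\vert s\vert\leq\ell-1\}$.

We first bound the area. Let $\lambda=\Lambda(y)dx$ be the primitive of $\omega$ with $\Lambda(0)=0$, and set $\Phi=F^{-q}T_p$. Then $\Phi^*\lambda-\lambda$ has a $1$-periodic primitive, which is constant near both ends and so is bounded. Since $U(\zeta+q)=\Phi(U(\zeta))$, Stokes' formula shows that the integral of $U^*\omega$ over $[0,q]\times[1-\ell,\ell-1]$ is bounded.

Next, Gronwall's lemma gives
$$\vert F^q(w(is))-w(is)-p\vert\leq e^{Aq}\int_0^q\vert Y(t+is)\vert\,dt .$$
By (\ref{choice}), the integral $\int_0^q\vert Y(t+is)\vert^2dt$ is therefore bounded away from $0$ for $\vert s\vert<\ell$.

Let $m(s)$ be the mean value of $t\mapsto\Im w(t+is)$. By (\ref{holder}) there is a bound $\vert\Im w-m\vert\leq B$, and in particular $\vert m(0)\vert\leq B$. By (\ref{area}) and the last two paragraphs, the set of $s\in[1-\ell,\ell-1]$ such that $\vert m(s)\vert\leq H+B$ has measure less than some bound $B'$. On the other hand, when $\vert m(s)\vert\geq H+B$ one has $\cD w=\alpha$ on the whole circle, and averaging the real part gives $m'(s)=\delta>0$.

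Take $\ell>B'+1$. Then $m(s)\geq H+B$ for $s\geq B'$ and $m(s)\leq-H-B$ for $s\leq-B'$. So $\vert\Im w\vert\geq H$ and $b(t,w)=\alpha$ for $\vert s\vert\geq B'$, which proves that $w\in\cM$.

The solution $w_x=w$ agrees with its reflection at $0$, so equals it and is real for $s=0$. Suppose that $w_x(t+i\sigma)$ is real for some $\sigma\neq0$. Then $w_x(\zeta+i\sigma)$ also equals its reflection, and $w_x$ is $2i\sigma$-periodic. This contradicts (\ref{floer}). The sign of $\Im w_x$ is then read at infinity. \fin

For $w\in\cM$, the function $w-w_*$ is bounded and holomorphic for large $s$. We denote by $c(w)$ its limit at $s=+\infty$.

\stat{Proposition 2}{The map $w\mapsto c(w)$ is a bijection from $\cM$ to $\C$. Write $c\mapsto w^c$ for its inverse and $\Psi_t(c)=w^c(t)$. Then:
\itm{i)} $w^c+1=w^{c+1}$, and $w^c(\zeta+n+i\sigma)=w^{c+n\beta+i\delta\sigma}(\zeta)$ for $n\in\Z$, $\sigma\in\R$;
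\itm{ii)} $(c,\zeta)\mapsto w^c(\zeta)$ is $C^1$, and for $\xi\in\C\setminus\{0\}$ the function $v_\xi=D_cw^c\cdot\xi$ does not vanish and satisfies $\vert\cD v_\xi\vert\leq A\vert v_\xi\vert$; moreover $Y=v_{i\delta}$;
\itm{iii)} $\Psi_t$ is an orientation preserving diffeomorphism of $\C$ at bounded distance from $\Id$, and $\Psi_0(c)-c\to0$, $D\Psi_0(c)\to\Id$ as $\Im c\to+\infty$;
\itm{iv)} $\H'=\Psi_t^{-1}(\H)$ does not depend on $t$, and is the region above the graph of a $1/q$-periodic $C^1$ function.}

\pf{Proof} The map is injective by Lemma 1. By the same lemma $x\mapsto c(w_x)$ is continuous. It commutes with $T_1$, and replacing $\zeta$ by $\zeta+i\sigma$ adds $i\delta\sigma$ to $c$. So the map is onto, and every solution has the form $w_x(\zeta+i\sigma)$. Assertion {\bf i)} follows from injectivity.

By Lemmas 1 and 2, for small real $h$ one has
$$(w^{c+h\xi}-w^c)/h=\xi\exp\big(\cP\varphi_h-\cP\varphi_h(+\infty)\big),$$
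where $\vert\varphi_h\vert\leq A$ and the supports lie in a fixed compact set. These quotients are precompact in $C^0(\overline Z)$. As $w^c\notin\R$ almost everywhere, every limit solves $\cD v=D_wb(t,w^c)\cdot v$ with $v(+\infty)=\xi$. By Lemma 1 this linear problem has at most one bounded solution, and that solution has no zero. So the quotients converge. The same compactness and uniqueness show that the limit $v_\xi\in C^0(\overline Z)$ depends continuously on $c$. By {\bf i)} one has $\partial_sw^c=v_{i\delta}$, and $\partial_tw^c=b-iv_{i\delta}$. This proves {\bf ii)}.

By {\bf i)}, the function $w^c-w_*-c$ is bounded uniformly in $c$. So $\Psi_t$ is a proper local diffeomorphism of $\C$ at bounded distance from $\Id$, hence an orientation preserving diffeomorphism. Its behaviour at infinity follows from $\Psi_0(c+i\delta s)=w^c(is)$ and $v_\xi(+\infty)=\xi$.

Finally, Lemma 2 gives $\H'=\{c(w_x)+i\delta\sigma\,\vert\,x\in\R,\ \sigma\geq0\}$. The boundary $\Psi_0^{-1}(\R)$ of this set is transverse to the verticals, because $iY=b-\partial_tw_x$ is real and nonzero for $s=0$. It is invariant under $T_1$, and also under $T_\beta$ since $\Psi_1=\Psi_0T_\beta$. So it is invariant under $T_{1/q}$. \fin

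We set $\theta_t=\Re\Psi_t^{-1}$. Thus $\theta_t\circ T_1=\theta_t+1$ and $\theta_{t+1}=\theta_t-\beta$. The curve $s\mapsto w^c(t+is)$ parametrizes the level set $\{\theta_t=\Re c\}$ bijectively.

\stat{Lemma 3}{For every $w\in\C$, the function $t\mapsto\theta_t(F_t(w))$ is strictly decreasing. For every $c$, the map $U$ associated to $w^c$ is injective on $\C$. If $c\in\partial\H'$, then
\begin{equation}\label{energy}
\int_0^{+\infty}\!\!\int_0^q\vert Y\vert^2e^{-4\pi\Im w^c}\,dt\,ds\leq C\cE .
\end{equation}}

\pf{Proof} Write $F_t(w)=\Psi_t(c(t))$. Differentiating gives $b=b-iY+D\Psi_t\cdot\dot c$. So $D\Psi_t$ sends $(i\delta,\dot c)$ to the positive basis $(Y,iY)$, which means that $\Re\dot c<0$. Consequently an orbit lies on the moving curve $\{\theta_t=\Re c\}$ for at most one value of $t$, and $U$ is injective.

Let $c\in\partial\H'$ and $x=\Re c$. Then
$$U(\{0\leq t<q,\ s\geq0\})=\{w\in\H\,\vert\,\theta_0(F^q(w))-p<x\leq\theta_0(w)\}.$$
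With $n=\lfloor\theta_0-x\rfloor$, the area of this set is $\int_{\H/\Z}(n-n\circ F^q+p)\,\omega$. The function $n(w)-\Re w$ is bounded and $1$-periodic, and $F$ preserves $\omega$. So the area equals $\int_{\H/\Z}\Re(T_p-F^q)\,\omega$, and we conclude with (\ref{choice}) and (\ref{area}). \fin

\sect{3. Two propositions and their consequences}

The first proposition is the distortion estimate. What matters is that its constant does not depend on $p/q$.

\stat{Proposition 3}{For every $c\in\C$ and $\xi\in\C$, one has:
\itm{i)} $\vert v_\xi(\zeta')\vert\leq C\vert v_\xi(\zeta)\vert$ whenever $\vert\zeta-\zeta'\vert\leq2$;
\itm{ii)} $\vert Y\vert\leq C$.}

The second one is the closing result. For $0<a<1/(8q)$, set
$$N_a=\{x+iy\in\H\,\vert\,\mathrm{dist}(x,\tfrac1q\Z)\leq4a\ \hbox{ or }\ y\notin(a,1/a)\}.$$

\stat{Proposition 4}{Let $K\in\cG$ be the identity on $N_a$. Suppose that $\Re K(c)\leq\Re c$ for all $c\in\H$, with strict inequality on a closed $T_1$-invariant set $X$. Let ${\cal U}$ be a neighborhood of $T_\beta K$ in $\cG$. If $K'\in\cG$ is of class $C^k$, is the identity on $N_a$ and is close enough to $K$, then there exists $\widehat G\in{\cal U}$ of class $C^k$ such that:
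\itm{i)} $\widehat G=T_\beta K'$ on $X$;
\itm{ii)} $\widehat G$ is a translation for large $\Im c$;
\itm{iii)} some positive iterate of $\widehat G$ is an integer translation.}

\pf{Proof of Theorem 2} Define $G=\Psi_1\Psi_0^{-1}=\Psi_0T_\beta\Psi_0^{-1}$ on $\H$. By Proposition 2, there is a $C^1$ diffeomorphism from $\H$ to $\H'$ that preserves each vertical line, commutes with $T_{1/q}$ and is the identity for large $\Im c$. Composing it with $\Psi_0$, we get $\Psi\in\cG$ such that
$$G=\Psi T_\beta\Psi^{-1},\qquad \theta_0(\Psi(c))=\Re c .$$
So $G$ lifts a $C^1$ conjugate $g$ of $R_{p/q}$.

One has $G(w^c(0))=w^c(1)$ and $DG\cdot v_\xi(0)=v_\xi(1)$. By Proposition 3, the maps $G-\Id$ and $DG^{\pm1}$ are bounded by $C$, and so is $Dg^{\pm1}$.

By the same proposition, $\vert Y\vert^2e^{-4\pi\Im w^c}$ varies by at most a factor $C$ on a unit square. Define a positive function $\nu$ on $\H$ by $\nu(w^c(0))=\vert Y(0)\vert$, so that $\nu(w^c(j+is))=\vert Y(j+is)\vert$ for $j\in\Z$. Then (\ref{energy}) gives
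\begin{equation}\label{small}
\nu(w)\,e^{-2\pi\Im w}\leq C\cE^{1/2},\qquad w\in\H .
\end{equation}
Gronwall's lemma and Proposition 3 give $\vert G-F\vert\leq C\nu$. Together with (\ref{choice}) and (\ref{small}), this shows that $\vert g-f\vert\leq C\cE^{1/2}$. It remains to replace the conjugacy with a smooth one that is sufficiently $C^1$ close. \fin

\pf{Proof of Theorem 1 and Corollary 1} Choose $p/q>\alpha$ such that $\cE\leq1$ is as small as we wish. We first interpolate between $F$ and $G$.

The function $w^c-\alpha t$ is holomorphic for $\vert t\vert<1/4$. So $Y(0)$ is a $C^1$ function of $c$, with derivative $\xi\mapsto\partial_sv_\xi(0)$. By Cauchy's inequality and Proposition 3, one has $\vert\partial_sv_\xi(0)\vert\leq C\vert v_\xi(0)\vert$. Hence $\nu$ is $C$-Lipschitz. We use it to define the Riemannian metric $\vert dw\vert/\nu$ on $\H$.

For $\tau\in[0,1]$, set
$$G_\tau=F_1F_\tau^{-1}\Psi_\tau\Psi_0^{-1}.$$
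This is a $C^1$ family of diffeomorphisms of $\H$, with $G_0=F$ and $G_1=G$. By Proposition 3 and (\ref{DU}),
$$\vert G_\tau-\Id\vert\leq C,\qquad\Vert DG_\tau^{\pm1}\Vert\leq C,\qquad\vert\partial_\tau G_\tau\vert\leq C\nu .$$
By Lemma 3 one has $\theta_1\circ G_\tau\leq\theta_0$, that is,
\begin{equation}\label{mono}
\theta_0\circ G_\tau\leq\theta_0+\beta,\quad\hbox{with strict inequality if }\tau<1 .
\end{equation}

Consider the set
$$\Gamma=\{w\in\H\,\vert\,\theta_0(w)\in\tfrac1q\Z\}\ \cup\ \R\ \cup\ \{\Im w\geq H_0\},$$
and write $\Gamma_M$ for its open $M$-neighborhood in the metric $\vert dw\vert/\nu$. Smoothing a function of the distance to $\Gamma$, we get a smooth $1$-periodic function $\chi:\H\to[0,1]$, equal to $1$ near $\Gamma$ and to $0$ outside $\Gamma_M$, with $\nu\Vert d\chi\Vert\leq2/M$. Define
$$G_\chi(w)=G_{\chi(w)}(w).$$
Its derivative differs from $DG_\tau(w)$, $\tau=\chi(w)$, by at most $C/M$. We fix $M$, depending only on $A$, so large that $DG_\chi$ and its inverse are bounded by a constant $C$. The map $G_\chi$ is then a proper local diffeomorphism of $\H$, equal to $G$ near $\Gamma$. So it belongs to $\cG$ and lifts a diffeomorphism $g_\chi$ of $\D$ with $\Vert Dg_\chi^{\pm1}\Vert\leq C$. Outside $\Gamma_M$ one has $G_\chi=F=\widetilde f$.

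We claim that
\begin{equation}\label{thin}
\int_{\Gamma_{M+1}/\Z}\omega\leq C\cE^{1/2}.
\end{equation}
As $\nu$ is $C$-Lipschitz, the Riemannian ball of center $w$ and radius $M+2$ lies in the Euclidean ball of center $w$ and radius $C\nu(w)$. Since $\nu\leq C$, the neighborhood of $\{\Im w\geq H_0\}$ has area at most $C\cE$. By (\ref{small}), the neighborhood of $\R$ has area at most $C\cE^{1/2}$.

Modulo $T_1$, the rest of $\Gamma$ consists of the $q$ curves $s\mapsto w^c(j+is)$, $s\geq0$, $0\leq j<q$, where $c\in\partial\H'$ and $\Re c=0$. These curves have unit Riemannian speed. So their neighborhood is covered by the Euclidean balls of center $w^c(j+in)$ and radius $C\vert Y(j+in)\vert$, $n=0,1,2,\dots$ The total $\omega$-area of these balls is at most
$$C\sum_{j,n}\vert Y(j+in)\vert^2e^{-4\pi\Im w^c(j+in)}\leq C\cE,$$
by Proposition 3 and (\ref{energy}). This proves (\ref{thin}).

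Now set
$$K=T_{-\beta}\Psi^{-1}G_\chi\Psi,\qquad X=\Psi^{-1}(\H\setminus\Gamma_{M+1}).$$
Choose $a$ so small that $\chi\circ\Psi=1$ near $N_a$. By (\ref{mono}), the map $K$ satisfies the hypotheses of Proposition 4. Approximate $\Psi$ by a smooth $\Psi'\in\cG$ that is the identity for large $\Im c$, and approximate $K$ by a smooth $K''\in\cG$ that is the identity on $N_a$.

Apply Proposition 4 with $K'=K''$. The map $\Psi'\widehat G\Psi'^{-1}$ lifts a periodic diffeomorphism of $\D$, which is a rotation near $0$ and so is smooth. It can be taken arbitrarily $C^1$ close to $g_\chi$. As $\cE\to0$, the maps $g_\chi^{\pm1}$ have bounded derivatives and coincide with $f^{\pm1}$ on open sets whose area tends to $\pi$. So they converge to $f^{\pm1}$ in $W^{1,r}$, and Corollary 1 follows.

For Theorem 1, fix a smooth $1$-periodic function $\eta:\H\to[0,1]$, equal to $1$ on $X$ and supported in the interior of $\{\chi\circ\Psi=0\}$. Take instead
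$$K'=\eta\;T_{-\beta}\Psi'^{-1}\widetilde f\Psi'+(1-\eta)K'' .$$
This map is $C^k$, is the identity on $N_a$, and tends to $K$ as $\Psi'\to\Psi$ and $K''\to K$. Proposition 4 now gives a periodic $C^k$ diffeomorphism $g$, as $C^1$ close to $g_\chi$ as we wish, whose lift $\Psi'\widehat G\Psi'^{-1}$ equals $\widetilde f$ on $\Psi'(X)$. Since $\Psi'\Psi^{-1}$ is close to the identity in $\cG$, the estimate (\ref{thin}) shows that $\{g\neq f\}$ has area at most $C\cE^{1/2}$. \fin

\sect{4. Proof of Proposition 3}

Fix $c$ and a point $\zeta_0=t_0+is_0$, and write $B_r$ for the open disk of center $\zeta_0$ and radius $r$. We will use the quasiconformal version of Koebe's distortion theorem, which is a consequence of local quasisymmetry (see \cite{AIM}, Chapter 3): if $V:B_8\to\C$ is injective and $Q$-quasiconformal, there exists $\rho>0$ such that
\begin{equation}\label{koebe}
B(V(\zeta_0),\rho)\subset V(B_{1/2})\subset V(B_5)\subset B(V(\zeta_0),Q'\rho),
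\end{equation}
where $Q'$ depends only on $Q$.

Take $V=F_{t_0}\circ U$. It is locally Lipschitz, and it is injective by Lemma 3. By (\ref{DU}), its derivative at almost every point of $B_8$ is the multiplication by $-iY$ followed by an orientation preserving $e^{8A}$ bi-Lipschitz linear map. So $V$ is $e^{16A}$-quasiconformal. Comparing areas in the last inclusion of (\ref{koebe}), and lengths in the first one, we get
\begin{equation}\label{two}
\int_{B_5}\vert Y\vert^2\leq C\rho^2,\qquad \sup_{B_{1/2}}\vert Y\vert\geq C^{-1}\rho .
\end{equation}

For $\xi\neq0$, the Cauchy transform of the restriction of $\cD v_\xi/v_\xi$ to $B_5$ gives a factorization
$$v_\xi=e^{\sigma_\xi}h_\xi\quad\hbox{on }B_5,$$
where $\sigma_\xi$ is continuous, $\vert\sigma_\xi\vert\leq C$, and $h_\xi$ is holomorphic without zeros.

Let us begin with $Y=v_{i\delta}$ and write $h=h_{i\delta}$. By (\ref{two}) and the mean value inequality, $\vert h\vert<C\rho$ on $B_4$. The function $\log(C\rho/\vert h\vert)$ is positive and harmonic on $B_4$. By (\ref{two}), it is bounded in terms of $A$ at some point of $B_{1/2}$. Harnack's inequality bounds it on $B_3$, and so
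\begin{equation}\label{Yrho}
C^{-1}\rho\leq\vert Y\vert\leq C\rho\quad\hbox{on }B_3 .
\end{equation}
This proves {\bf i)} when $\xi$ is purely imaginary.

For any other $\xi$, the quotient $v_\xi/Y$ is never real, because $v_\xi-\lambda Y=v_{\xi-i\lambda\delta}$ has no zero when $\lambda\in\R$. So it takes its values in a half-plane. The imaginary part of the holomorphic function $\log(h_\xi/h)$ therefore has oscillation at most $C$ on $B_5$. It follows that its real part has oscillation at most $C$ on $B_3$. Together with (\ref{Yrho}), this proves {\bf i)}.

By {\bf i)} and the invariance of $\cM$ under integer translations, it is enough to prove {\bf ii)} at a point $\zeta_0$ with $t_0=1/2$. By (\ref{koebe}), the set $U(\{0<t<1\})$ then contains a disk $B$ of radius $e^{-A}\rho$. By Lemma 3, every $w\in B$ satisfies
$$\theta_0(w)>\Re c>\theta_1(F(w))=\theta_0(F(w))-\beta .$$
Suppose that $e^{-A}\rho>A+1$ and let $w$ be the center of $B$. Then $F(w)-1\in B$, and so
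$$\Re c+1<\theta_0(F(w))<\Re c+\beta .$$
This is impossible since $\beta<1$. Hence $\rho\leq(A+1)e^A$, and (\ref{Yrho}) gives {\bf ii)}. \fin

\sect{5. Proof of Proposition 4}

We write $c=x+iy$ and $d(x)=\mathrm{dist}(x,\frac1q\Z)$. Closeness always refers to the uniform $C^1$ distance on $\H$. We will make every orbit drift to the left, measure the defect of periodicity, and cancel it in the band $\{d\leq a\}$.

\medskip
\noindent{\bf The drift.}\enskip Choose a smooth $1$-periodic function $\varrho:\H\to[0,1]$ that vanishes on $X$ and equals $1$ on the closed set $\{\Re K(c)=\Re c\}$, which contains $N_a$. Choose a smooth $1/q$-periodic function $\eta_0:\R\to[0,1]$, equal to $0$ where $d\leq a$ and to $1$ where $d\geq3a$, with $\vert\eta_0'\vert\leq1/a$. For parameters $0<\sigma<\kappa_0\leq a/10$, set
$$\kappa=\sigma+(\kappa_0-\sigma)\eta_0,\qquad \tau=\int_0^{1/q}{dx\over\kappa}.$$
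Let $S$ and $E$ be the time one maps of $-\kappa\,\partial_x$ and $-\varrho\kappa\,\partial_x$. They tend to the identity as $\kappa_0\to0$, uniformly in $\sigma$. We fix $\kappa_0$ small in terms of $K$, $\varrho$, $a$, $q$ and ${\cal U}$. The parameter $\sigma$ will be chosen later, very small and such that $\tau$ is an integer. Then $S^\tau=T_{-1/q}$.

For every $c$ one has $\Re KE(c)<\Re c$. Indeed, $E$ moves $c$ strictly to the left if $\varrho(c)>0$, and $K$ does so if $\varrho(c)=0$. Let $K'$ be as in the statement. Then $K'E=S$ where $d\leq7a/2$ or $y\notin(a,1/a)$. The rest of $\H$ is relatively compact modulo $T_1$, and $E$ does not depend on $\sigma$ there. So if $K'$ is close enough to $K$, then $\Re K'E(c)<\Re c$ for all $c$ and all $\sigma$. We fix such a $K'$.

\medskip
\noindent{\bf The transition map.}\enskip The sequence $K_j=T_{-j\beta}K'ET_{j\beta}$, $j\in\Z$, is $q$-periodic. In the coordinates $(u,y)$, where
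$$u(x)=\int_x^{1/(2q)}{dx'\over\kappa(x')},$$
the map $S$ is the translation $(u,y)\mapsto(u+1,y)$. Let $K_j^0$ be the diffeomorphism equal to $K_j$ on the strip $\{3a\leq x\leq1/q-3a\}$ and to $S$ elsewhere. In these coordinates it does not depend on $\sigma$, and it increases $u$ by at least a positive constant.

Every sequence satisfying $c_{j+1}=K_j^0(c_j)$ therefore crosses the strip in finite time. It has the form $c_j=S^j(m)$ for $j$ near $-\infty$, and $c_j=S^j(\Sigma(m))$ for $j$ near $+\infty$. On a given compact set, and for $n$ large,
$$\Sigma=S^{-n}K^0_{n-1}\cdots K^0_{-n}S^{-n},$$
and there is a similar formula for $\Sigma^{-1}$. So $\Sigma$ is a $C^k$ diffeomorphism of the half-plane, independent of $\sigma$ in the coordinates $(u,y)$. It is the identity for $y\notin(a,1/a)$. It commutes with $S^q$ because $K^0_{j+q}=K^0_j$.

Fix a compact interval $J\subset(0,+\infty)$ containing $[a,1/a]$ in its interior. By Smale's theorem \cite{Sm}, applied to a smooth approximation, $\Sigma^{-1}$ is isotopic to the identity among $C^k$ diffeomorphisms that commute with $S^q$ and are supported in $\R\times J$. Cut the isotopy into small steps, and split each step in two with a $q$-periodic cutoff function of $u$. We obtain
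$$\Sigma^{-1}=P_n\circ\dots\circ P_1,$$
where each $P_i$ is a $C^k$ diffeomorphism that commutes with $S^q$, is as close to the identity as we wish in the coordinates $(u,y)$, and is supported in $(I_i+q\Z)\times J$ for some interval $I_i$ of length less than $q$.

\medskip
\noindent{\bf Cancelling the transition map.}\enskip The band $\{\vert x\vert\leq a/2\}$ has width $a/\sigma$ in the coordinate $u$. For small $\sigma$, we can translate the intervals $I_i$ by multiples of $q$ so that the boxes $I_i\times J$ lie in this band, in the order of increasing $u$, with gaps larger than $q$. Let $P$ be the diffeomorphism that commutes with $T_1$, equals $P_i$ on $I_i\times J$, and is the identity outside these boxes and their integer translates. Set
$$\widehat K=K'EP,\qquad\widehat K_j=T_{-j\beta}\widehat KT_{j\beta}.$$
Then $(T_\beta\widehat K)^j=T_{j\beta}\widehat K_{j-1}\cdots\widehat K_0$ for $j\geq1$. We claim that
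\begin{equation}\label{periodic}
(T_\beta\widehat K)^{q\tau}=T_{p\tau-1}.
\end{equation}

Call {\it orbit} a sequence satisfying $c_{j+1}=\widehat K_j(c_j)$, and call $S^{-j}(c_j)$ its {\it label} at time $j$. Near the set $\Delta=\{x\in[-3a,-2a]+\frac1q\Z\}$, every $\widehat K_j$ equals $S$. So an orbit cannot jump over a component of $\Delta$, and its label is constant while it crosses one.

Follow an orbit that enters the cell $\{-3a\leq x\leq1/q-3a\}$ from the right. In this cell, $\widehat K_j=K_j^0P$ if $q$ divides $j$, and $\widehat K_j=K_j^0$ otherwise, because $p$ and $q$ are coprime. The orbit first crosses the strip, and its label is transformed by $\Sigma$. It then passes the boxes one after the other.

Consider its passage by $I_i\times J$. If it lies in this box at a time divisible by $q$, it is moved inside the box by $P_i$, and it has left the box $q$ steps later. As $P_i$ commutes with $S^q$, the label is transformed by $P_i$. If there is no such time, the label does not change, and it lies outside $(I_i+q\Z)\times J$, so it is fixed by $P_i$. Altogether the label is transformed by $P_n\cdots P_1\Sigma=\Id$.

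The translation $T_{1/q}$ commutes with $S$ and conjugates $(\widehat K_j)_{j\in\Z}$ to a shifted copy of itself. So the same conclusion holds in every cell. Every orbit therefore visits $\Delta$, and there is a point $m$ such that $c_j=S^j(m)$ whenever one of these two points belongs to $\Delta$. At such a time one has $c_{j+q\tau}=c_j-1$. Both sides define orbits, so the equality holds for every $j$. This proves (\ref{periodic}).

\medskip
\noindent{\bf Making the correction small.}\enskip In the coordinates $(x,y)$ the boxes are very thin, and $P$ need not be close to the identity. We remedy this by a conjugacy. Fix $y_0\in J$ and let $(\psi^t)_{t\in\R}$ be the flow of a smooth vector field with compact support in $(0,+\infty)$, equal to $(y_0-y)\partial_y$ on $J$. Choose a smooth $1/q$-periodic function $\eta_1$, equal to $1$ where $d\leq a/2$ and to $0$ where $d\geq3a/4$. Define
$$\Xi(x,y)=\big(x,\psi^{\eta_1(x)\log(1/\sigma)}(y)\big).$$
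This map commutes with $T_{1/q}$ and with $K'$, so that
$$\Xi\widehat K\Xi^{-1}=K'\,(\Xi E\Xi^{-1})\,(\Xi P\Xi^{-1}).$$
Where $d\geq7a/8$, one has $\Xi E\Xi^{-1}=E$. Elsewhere,
$$\Xi E\Xi^{-1}(x,y)=\big(x-\sigma,\psi^{(\eta_1(x-\sigma)-\eta_1(x))\log(1/\sigma)}(y)\big),$$
and this tends to the identity as $\sigma\to0$ because $\sigma\log(1/\sigma)\to0$.

On the boxes, $\Xi$ sends the point of coordinates $(u,y)$ to
$$(\mathrm{const}-\sigma u)+i\,(y_0+\sigma(y-y_0)).$$
This is a similarity of ratio $\sigma<1$. So $\Xi P\Xi^{-1}$ is at least as close to the identity as the maps $P_i$ are in the coordinates $(u,y)$.

We now fix $\sigma$ small enough. The map $G'=T_\beta\Xi\widehat K\Xi^{-1}$ is close to $T_\beta K$, equals $T_\beta K'$ on $X$, and satisfies $G'^{\,q\tau}=T_{p\tau-1}$.

\medskip
\noindent{\bf The end of the half-plane.}\enskip There is $y_1>1/a$ such that $G'=T_\beta S$ for $y\geq y_1$. It remains to turn $S$ into a translation. For $r\in[0,1]$, define $\kappa^{(r)}$ by
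$${1\over\kappa^{(r)}}={1-r\over\kappa}+rq\tau .$$
Since $\tau\geq2a/\sigma$ and $\kappa\geq\sigma$, one has $1-r+rq\tau\kappa\geq2qa$. Hence
$$\kappa^{(r)}\leq{\kappa_0\over2qa},\qquad\vert\partial_x\kappa^{(r)}\vert\leq{\kappa_0\over a(2qa)^2}.$$
By the choice of $\kappa_0$, the time one maps $S_r$ of $-\kappa^{(r)}\partial_x$ on $\R$ are all close to the identity. Moreover $S_1$ is a translation.

The integral of $1/\kappa^{(r)}$ over $[0,1/q]$ equals $\tau$ for every $r$. So the diffeomorphism $h_r$ of $\R$ that fixes $0$ and sends $\kappa\,\partial_x$ to $\kappa^{(r)}\partial_x$ commutes with $T_{1/q}$. Let $y\mapsto r(y)\in[0,1]$ be smooth, equal to $0$ for $y\leq y_1$ and to $1$ for large $y$. Define $\widehat G$ as the conjugate of $G'$ by $(x,y)\mapsto(h_{r(y)}(x),y)$. It equals $G'$ for $y\leq y_1$, and
$$\widehat G(x,y)=(S_{r(y)}(x)+\beta,\,y)\quad\hbox{for }y\geq y_1 .$$
If $r$ varies slowly enough, $\widehat G$ belongs to ${\cal U}$. It satisfies {\bf i)}, {\bf ii)} and {\bf iii)}. \fin

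\end{document}
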